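# A local action of the symmetric group on the noncrossing partitions of types $D_n$ and $G(e,e,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local permutation action of the symmetric group on the maximal chains of the noncrossing partition lattice of $G(e,e,n)$, and in particular of the Coxeter group $D_n$. Its Frobenius characteristic is $\omega F$, where $F$ is the flag symmetric function of the lattice. We do the same for every interval in the absolute order of $G(e,1,n)$. Consequently, the lattices of all the infinite families of well-generated reflection groups carry such an action. The actions have a stronger property, which we call exactness, and which also yields symmetric boolean decompositions.

## 0. Introduction

When the flag quasisymmetric function $F_P$ of a ranked poset $P$ is symmetric, one may look for an action of the symmetric group on the maximal chains of $P$ that explains it. Stanley [St1] proposed looking for *local* actions, in which the transposition $(i,i+1)$ can alter a chain only at rank $i$. He found one for the lattice of noncrossing partitions [St2]. Simion and Stanley [SiSt] found one for Greene's posets of shuffles, and hoped for a general theory. In both examples the Frobenius characteristic of the action is $\omega F_P$.

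The noncrossing partition lattices $NC(W)$ of reflection groups are a natural test for such a theory. Answering a question of Stanley, Hersh [He] constructed local actions in type $B$ and on the poset that Reiner [Re] had proposed for type $D$. That poset is a subposet of the type $B$ lattice, and differs from the lattice $NC(D_n)$ later defined from the group itself. The latter was described by Athanasiadis and Reiner [AtRe]. It is the case $e=2$ of the lattices $NC(G(e,e,n))$ of Bessis and Corran [BeCo]. Mühle [Mu] showed that these lattices have symmetric boolean decompositions, but to our knowledge no local action on them was known.

Our main result is the following. The term *exact* is defined in Section 1.

**Theorem.** *Let $P$ be either*

(i) *the lattice $NC(G(e,e,n))$, with $e,n\ge 2$, or*

(ii) *any interval in the absolute order of $G(e,1,n)$, with $e,n\geq 1$.*

*Then the maximal chains of $P$ carry an exact local permutation action of the symmetric group. In particular, the character $\psi$ of this action satisfies $\mathrm{ch}(\psi)=\omega F_P$.*

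Section 1 introduces exact actions and derives their consequences. Section 2 describes a shuffle product of chains under which exactness can be tracked. In Section 3 we sort the steps of a chain according to whether they move a fixed vector, and obtain part (ii). This idea underlies the parking function labelings of Stanley [St2] and Biane [Bi], and the Jucys–Murphy elements. It fails in $G(e,e,n)$, because some intervals of rank two contain no pair of chains that it would interchange. In Section 4 we repair this by cutting certain orbits and reconnecting the pieces. The idea of repairing a natural decomposition by rearrangement appears, for elements rather than maximal chains, in [Mu]. Section 5 contains consequences and an example.

The full goal would be a theorem for every well-generated reflection group, and we do not reach it. Eleven exceptional lattices remain open (Remark 5.3).

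## 1. Preliminaries

Let $P$ be a finite ranked poset of rank $n$, with $\hat0$, $\hat1$ and rank function $\rho$. Let $\mathcal M(P)$ be its set of maximal chains. By a *multichain of length $L$* we always mean a sequence
$$\mathbf x=(\hat0=x_0\le x_1\le\cdots\le x_L=\hat1).$$
Its *type* is the weak composition $\alpha$ of $n$ with $\alpha_j=\rho(x_j)-\rho(x_{j-1})$. Ehrenborg's function $F_P$ [E] is the quasisymmetric function in which the monomial with exponent vector $\alpha$ has as coefficient the number of multichains of type $\alpha$. We follow [M] for symmetric functions.

Write $\sigma_i=(i,i+1)$. A *local action* on a set $\mathcal A\subseteq\mathcal M(P)$ is a permutation action of $S_n$ on $\mathcal A$ such that $C$ and $\sigma_iC$ agree outside rank $i$, for all $C$ and $i$. By [SiSt, Theorem 4.3(a)], the stabilizers of a local action on $\mathcal M(P)$ are Young subgroups. This will also be evident for the actions constructed below. Each orbit may therefore be identified with the set of rearrangements of a multiset of letters, with $S_n$ permuting positions.

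If $\mathbf x$ has type $\alpha$, the Young subgroup $S_\alpha$ permutes those chains of $\mathcal A$ that contain $\mathbf x$. Let $\varphi(\mathcal A,\mathbf x)$ be the number of its free orbits on these chains. We call a local action on $\mathcal M(P)$ **exact** if
$$\varphi(\mathcal M(P),\mathbf x)=1\qquad\text{for every multichain }\mathbf x .$$

**Proposition 1.1.** *Suppose that $P$ has an exact action, with character $\psi$.*

(a) *$F_P=\omega\,\mathrm{ch}(\psi)$. The coefficient of $e_\nu$ in $F_P$ is the number of orbits with stabilizer of type $\nu$.*

(b) *Every interval of $P$ has an exact action.*

(c) *$P$ has a symmetric boolean decomposition. That is, $P$ is a disjoint union of images of boolean lattices under injective cover-preserving maps, each image being centered about rank $n/2$.*

**Proof.** (a) The coefficient of the monomial with exponent $\alpha$ in $\omega\,\mathrm{ch}(\psi)$ is $\langle \mathrm{ch}(\psi),e_\alpha\rangle$. This is the multiplicity of the sign character in the restriction of $\psi$ to $S_\alpha$. The stabilizers in $S_\alpha$ are generated by transpositions, so this multiplicity is the number of free $S_\alpha$-orbits. By exactness it equals the number of multichains of type $\alpha$. An orbit with stabilizer of type $\nu$ contributes $h_\nu$ to $\mathrm{ch}(\psi)$, which gives the second assertion.

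(b) Given $x\le y$, fix saturated chains from $\hat0$ to $x$ and from $y$ to $\hat1$. The $\sigma_i$ with $\rho(x)<i<\rho(y)$ act on the maximal chains containing both. This action inherits exactness.

(c) By exactness, the elements of rank $k$ correspond bijectively to the free orbits of $S_k\times S_{n-k}$ on $\mathcal M(P)$. Consider an $S_n$-orbit, viewed as a set of words. It contains such a free orbit only if no letter occurs more than twice. Suppose that $j$ letters occur twice, and let $E$ be the set of the other $n-2j$ letters. The free orbits, for all $k$ together, then correspond to the subsets $A\subseteq E$: the first $k=j+|A|$ letters are one copy of each repeated letter and the letters of $A$.

Let $x_A$ be the corresponding element of $P$. For $a\in E\setminus A$, there is a word that begins with the repeated letters, then the letters of $A$, then $a$. Its chain contains both $x_A$ and $x_{A\cup\{a\}}$. Thus $A\mapsto x_A$ is injective and preserves covers, and its image runs from rank $j$ to rank $n-j$. These images partition $P$. ∎

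## 2. Shuffles of chains in a reflection group

Let $W$ be a finite unitary reflection group acting on $V$. Group elements are composed from right to left. Let $\ell(w)$ be the least number of reflections whose product is $w$. A factorization is *reduced* if the lengths of the factors add up to the length of the product. The *absolute order* is defined by $x\le w$ if $w=x\cdot x^{-1}w$ is reduced. Since the set of reflections is closed under conjugation, every factor in a reduced factorization of $w$ is $\le w$.

Write $\mathcal M(w)$ for the set of maximal chains of $[1,w]$. The *steps* of a chain or multichain $(x_j)$ are the elements $x_{j-1}^{-1}x_j$. Listing the steps identifies $\mathcal M(w)$ with the set of reduced words in reflections for $w$. Two maximal chains agree outside rank $i$ exactly when their words agree outside positions $i$ and $i+1$.

We will only use elements satisfying
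$$\ell(w)=\operatorname{codim}V^w, \tag{1}$$
where $V^w$ is the fixed space. The inequality $\geq$ always holds. If (1) holds, then in any reduced word for $w$ the reflecting hyperplanes are independent and intersect in $V^w$. Consequently every $x\le w$ also satisfies (1), and $V^w\subseteq V^x$.

Fix $L\ge1$, and regard multichains of length $L$ as elements of the group $W^{L+1}$. In its integral group ring, let $Z(w)$ be the sum of all multichains of $[1,w]$. For a set $\mathcal A\subseteq\mathcal M(w)$ with a local action, put
$$\Phi(\mathcal A)=\sum_{\mathbf x}\varphi(\mathcal A,\mathbf x)\,\mathbf x .$$
An action on $\mathcal M(w)$ is exact if and only if $\Phi(\mathcal M(w))=Z(w)$ for every $L$. The constructions below do not depend on $L$.

Let $w=vu$ be reduced, with $\ell(v)=k$ and $\ell(u)=l$. Take $A=(v_0<\dots<v_k)\in\mathcal M(v)$, $B=(u_0<\dots<u_l)\in\mathcal M(u)$, and a lattice path from $(0,0)$ to $(k,l)$. The products $v_iu_j$, for $(i,j)$ on the path, form a maximal chain of $[1,w]$. Its word is obtained by interleaving the words of $A$ and $B$, and replacing each letter $t$ of $A$ by
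$$u_j^{-1}t\,u_j, \tag{2}$$
where $u_j$ is the product of the letters of $B$ that precede it. The letters of $B$ are unchanged.

For $\mathcal A\subseteq\mathcal M(v)$ and $\mathcal B\subseteq\mathcal M(u)$, let $\mathcal A*\mathcal B$ be the set of chains obtained in this way from $A\in\mathcal A$ and $B\in\mathcal B$. We call this product *unambiguous* if distinct triples $(A,B,\text{path})$ give distinct chains.

**Lemma 2.1.** *If $\mathcal A$ and $\mathcal B$ have local actions and $\mathcal A*\mathcal B$ is unambiguous, then $\mathcal A*\mathcal B$ has a local action, and*
$$\Phi(\mathcal A*\mathcal B)=\Phi(\mathcal A)\,\Phi(\mathcal B).$$

**Proof.** The triples form the $S_{k+l}$-set induced from the $(S_k\times S_l)$-set $\mathcal A\times\mathcal B$. Explicitly, if steps $i$ and $i+1$ of the path have different directions, then $\sigma_i$ interchanges them. Otherwise $\sigma_i$ applies the corresponding adjacent transposition to $A$ or to $B$. In each case only the element of rank $i$ can change.

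An $S_\alpha$-orbit of triples is specified by three pieces of data: the numbers $\beta_j$ of $A$-steps in the blocks of $\alpha$, an $S_\beta$-orbit in $\mathcal A$, and an $S_{\alpha-\beta}$-orbit in $\mathcal B$. It is free if and only if the latter two orbits are free. If they lie over the multichains $\mathbf x$ and $\mathbf y$, then it lies over the componentwise product $\mathbf x\mathbf y$. This proves the formula. ∎

The product is associative. Both $(\mathcal A*\mathcal B)*\mathcal C$ and $\mathcal A*(\mathcal B*\mathcal C)$ consist of the chains of triple products along lattice paths in three dimensions. If the products in one bracketing are unambiguous, so are those in the other. In that case both bracketings give the action induced from $\mathcal A\times\mathcal B\times\mathcal C$.

## 3. Following a point

Let $w$ satisfy (1), let $\lambda\in V$ be a vector moved by $w$, and let $H$ be the stabilizer of $\lambda$ in $W$. Call a reflection *white* if it lies in $H$, and *black* otherwise. Let $\mathcal S(v)$ be the set of reduced words for $v$ whose letters are all black. We let the symmetric group act trivially on $\mathcal S(v)$. Then

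$$\Phi(\mathcal S(v))=\text{the sum of the multichains of }[1,v]\text{ whose steps are }1\text{ or black reflections.}\tag{3}$$

Indeed, a trivial action of $S_\alpha$ has free orbits only when every part of $\alpha$ is at most 1.

**Lemma 3.1.** *We have a disjoint union of unambiguous products*
$$\mathcal M(w)=\bigsqcup_{(v,u)}\mathcal S(v)*\mathcal M(u), \tag{4}$$
*taken over the reduced factorizations $w=vu$ with $u\in H$.*

**Proof.** If $u\le w$ lies in $H$, then every reduced word for $u$ is white, since $V^u\subseteq V^t$ for each of its letters $t$. Conjugation by $H$ preserves colors. So a word in $\mathcal S(v)*\mathcal M(u)$ determines the path, by its pattern of colors. It determines $B$, which is its white subword, and then $A$ by (2).

Conversely, start with any reduced word for $w$. Let $B$ be its white subword, and undo the conjugations (2) to get a black word $A$. The concatenation $AB$ has product $w$ and $\ell(w)$ letters, so it is reduced. ∎

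Since $w$ moves $\lambda$, every $u$ in (4) is shorter than $w$. Local actions on the sets $\mathcal M(u)$ therefore give one on $\mathcal M(w)$. We say that it is obtained by *following $\lambda$*.

To decide whether this action is exact, we need a version of (4) for multichains. Call a set $\mathcal R\subseteq W$ *adapted* to $(w,\lambda)$ if it is stable under conjugation by $H$, and every $x\le w$ has exactly one reduced factorization $x=rs$ with $r\in\mathcal R$ and $s\in H$.

**Lemma 3.2.** *Let $\mathcal R$ be adapted, and let $G(v)$ be the sum of the multichains of $[1,v]$ whose steps all lie in $\mathcal R$. Then*
$$Z(w)=\sum_{(v,u)}G(v)\,Z(u), \tag{5}$$
*with $(v,u)$ as in (4).*

**Proof.** Let $\mathbf x$ be a term of $G(v)$, with steps $r_j$, and let $\mathbf y$ be a term of $Z(u)$, with steps $s_j$. The $j$th step of $\mathbf x\mathbf y$ is
$$(y_{j-1}^{-1}r_jy_{j-1})\,s_j .$$
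The first factor lies in $\mathcal R$ and the second in $H$. The lengths of all these factors add up to $\ell(w)$, so $\mathbf x\mathbf y$ is a multichain and the displayed factorization is reduced. By uniqueness, $\mathbf x\mathbf y$ determines the $s_j$, hence $\mathbf y$ and $\mathbf x$.

Conversely, factor the steps of a multichain of $[1,w]$ as $r_j's_j$, with $r_j'\in\mathcal R$ and $s_j\in H$. Put
$$y_j=s_1\cdots s_j,\qquad r_j=y_{j-1}r'_jy_{j-1}^{-1},\qquad x_j=r_1\cdots r_j .$$
The given multichain is $\mathbf x\mathbf y$. The factorization $w=r_1\cdots r_Ls_1\cdots s_L$ is reduced, because the lengths add up to $\ell(w)$. So $\mathbf x\mathbf y$ is a term on the right side of (5). ∎

We now specialize to monomial groups. Let $\zeta=\exp(2\pi i/e)$. A *point* is a standard basis vector of $\mathbb C^n$ multiplied by a power of $\zeta$. The $e$ multiples of one basis vector form a *column*. The group $G(e,1,n)$ consists of the linear maps that permute the points. Its subgroup $G(e,e,n)$ consists of those matrices whose nonzero entries have product 1.

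If $p$ and $q$ are points in different columns, let $(p\;q)$ be the reflection that interchanges $\zeta^kp$ and $\zeta^kq$ for every $k$, and fixes the other columns pointwise. These are all the reflections of $G(e,e,n)$. The group $G(e,1,n)$ also contains the diagonal reflections.

**Theorem 3.3.** *Every interval in the absolute order of $G(e,1,n)$ has an exact action.*

**Proof.** Let $x$ move a point $\lambda$. There is exactly one reflection $r$ with $r\lambda=x\lambda$. Its root is $\lambda-x\lambda$, which is orthogonal to $V^x$. So $r^{-1}x$ fixes both $V^x$ and $\lambda$. By induction on the codimension, (1) holds throughout the group and $x=r\cdot r^{-1}x$ is reduced. Thus the set $\mathcal R$ consisting of $1$ and the black reflections is adapted, and (3) gives $G(v)=\Phi(\mathcal S(v))$.

Now argue by induction on $\ell(w)$. The case $w=1$ is trivial. Otherwise follow any point moved by $w$, using exact actions on the sets $\mathcal M(u)$. Lemmas 2.1, 3.1 and 3.2 give
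$$\Phi(\mathcal M(w))=\sum_{(v,u)}\Phi(\mathcal S(v))\,Z(u)=Z(w).$$
So $[1,w]$ has an exact action, and Proposition 1.1(b) covers the remaining intervals. ∎

## 4. A local action for $G(e,e,n)$

In this section $W=G(e,e,n)$, with $e,n\ge2$. Choose one column to be *central*, and write its points as $\infty_b$, for $b\in\mathbb Z/e$, with $\zeta\infty_b=\infty_{b+1}$. Label the other, *outer*, points by $\mathbb Z/e(n-1)$, so that multiplication by $\zeta$ adds $n-1$. The element
$$c:\quad p\mapsto p+1,\qquad \infty_b\mapsto\infty_{b-1}$$
is a Coxeter element, and $NC(W)=[1,c]$.

Each element of $W$ permutes the columns. A cycle of this permutation is *ordinary* if the corresponding matrix entries have product 1. Equivalently, the span of its columns contains a nonzero fixed vector. An element is *ordinary* if all its cycles are.

For a nonempty set $I$ of outer columns, define $c_I$ as follows. It sends each point in a column of $I$ to the next such point in cyclic order, it sends $\infty_b$ to $\infty_{b-1}$, and it fixes the other points. We use the following part of the description of $NC(W)$ by Bessis and Corran [BeCo]; for $e=2$ see also [AtRe].

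> **(N)** Every element $w\le c$ is either ordinary, or is the product of some $c_I$ with an ordinary element that fixes all the points moved by $c_I$.

Every element of either form satisfies (1). Indeed, an ordinary cycle on $k$ columns is a product of $k-1$ reflections, and $c_I$ is a product of $|I|+1$ reflections by (6) below. Note also that everything below an ordinary element is ordinary, since an element is ordinary if and only if it fixes a vector with no zero coordinate.

For each $w\le c$ other than $1$, choose a point $\lambda=\lambda(w)$ moved by $w$, subject to two rules.

- If $w$ is ordinary and moves the central column, then $\lambda$ is central.
- If $w$ has a factor $c_I$ as in (N), then $\lambda$ lies in a column of $I$.

For outer $\lambda$, write $c_\lambda$ for $c_{\{\text{column of }\lambda\}}$. Call an element *double* if it is diagonal, multiplies $\lambda$ by $\zeta$, multiplies one other column by $\zeta^{-1}$, and fixes the remaining columns.

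**Lemma 4.1.** *The set $\mathcal R$ consisting of $1$, the black reflections and the double elements is adapted to $(w,\lambda)$. If $w$ is ordinary, no double element lies below it. Otherwise the only double element that can lie below $w$ is $c_\lambda$.*

**Proof.** Clearly $\mathcal R$ is stable under conjugation by $H$. Double elements are not ordinary, so the last two assertions follow from (N) and the choice of $\lambda$.

Let $x\le w$. A factorization $x=rs$ with $s\in H$ requires $r\lambda=x\lambda$. If $x\lambda=\lambda$, this forces $r=1$.

If $x\lambda$ lies in another column, it forces $r=(\lambda\;\,x\lambda)$. Then $r^{-1}x$ arises from $x$ by deleting the column of $\lambda$ from its cycle. It again has one of the forms in (N), and its fixed space is larger by one dimension. So the factorization is reduced.

Finally, suppose that $x\lambda\neq\lambda$ lies in the column of $\lambda$. Then $x$ and $w$ are not ordinary, so $\lambda$ is outer. By (N), $x=c_\lambda s$, where $s$ is ordinary and fixes the points moved by $c_\lambda$. This factorization is reduced, and $c_\lambda$ is the only possible choice of $r$. ∎

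By (3) and Lemma 4.1, for the pairs $(v,u)$ in (4) we can write
$$G(v)=\Phi(\mathcal S(v))+K(v),$$
where $K(v)$ is the sum of those terms of $G(v)$ that have a double step. The terms $K(v)Z(u)$ are what following $\lambda$ fails to supply. We first describe them.

Suppose that $\lambda$ is outer, and let $J$ be a set of $d$ outer columns that includes the column of $\lambda$. Relabel the points in these columns by $\mathbb Z/ed$, so that
$$\lambda=0,\qquad c_J(p)=p+1,\qquad \zeta p=p+d .$$
Abbreviate the black reflection $(0\;p)$ by $[p]$. For $0\le j\le d-1$ define the possibly empty words
$$A_j=[-1][-2]\cdots[j+1-d],\qquad B_j=[j][j-1]\cdots[1],$$
which have $d-1-j$ and $j$ letters respectively. For $b\in\mathbb Z/e$ put
$$S_j^b=A_j\,[\infty_b]\,[\infty_{b+1}]\,B_j. \tag{6}$$
The two middle letters have product $c_\lambda$. Multiplying out shows that $S_j^b$ has product $c_J$.

**Lemma 4.2.** *Let $\lambda$ be outer, and let $v\le c$ be a non-ordinary element with $\mathcal S(v)\ne\emptyset$. Then $v=c_J$ for some $J$ as above, and $\mathcal S(v)$ consists of the $ed$ words $S_j^b$. The terms of $K(v)$ are the multichains whose nontrivial steps are, for some $j$, the letters of $A_j$, then $c_\lambda$, then the letters of $B_j$. For all other $v\le c$ we have $K(v)=0$.*

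**Proof.** Take a word $(\lambda\;p_1)\cdots(\lambda\;p_k)$ in $\mathcal S(v)$. If the $p_i$ lay in distinct columns, $v$ would be ordinary. So choose two of them in the same column, as close together in the word as possible, say with $l$ letters between them.

Let $y\le c$ be the product of these $l+2$ consecutive letters. It has length $l+2$ and involves only $l+2$ columns. By (1), none of its cycles on these columns is ordinary. There are two such cycles: the column of $\lambda$ by itself, and a cycle through the other $l+1$ columns. By (N), one of them is the central column by itself. Since $\lambda$ is outer, we conclude that $l=0$, the repeated column is central, and $y=c_\lambda$. This last equality forces the two letters to be $[\infty_b][\infty_{b+1}]$ for some $b$.

The $k$ roots of the word are independent, so the word involves at least $k$ columns. Hence there is no other repetition, and it involves exactly $k$ columns. By (1) and (N), $v=c_J$ with $d=|J|=k-1$.

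Write the word as
$$[q_{d-1}]\cdots[q_{j+1}]\,[\infty_b][\infty_{b+1}]\,[q_j]\cdots[q_1],$$
and put $q_0=q_d=0$. Its product sends $q_i$ to $q_{i+1}$ for $i\ne j$, and sends $q_j$ to $\zeta q_{j+1}$. Comparison with $c_J$ gives $q_i=i$ for $i\le j$ and $q_i=i-d$ for $i>j$. So the word is $S_j^b$.

Finally, if a term of $G(v)$ has a double step, then $v$ is not ordinary. Splitting each double step into two black reflections gives a word in $\mathcal S(v)$. The assertions about $K(v)$ follow. ∎

The following construction supplies the missing terms. Let $v=c_J$, put $k=d+1$, and let $b_j\in\{0,1\}\subseteq\mathbb Z/e$ be the parity of $j$. For $1\le j\le d-1$, writing $b=b_j$, define
$$R_j=A_j\,[\infty_{b}]\,B_j,\qquad z_j=(j\;\,\infty_{b+1}).$$
Let $v_j$ be the product of the black word $R_j$. It is the ordinary cycle
$$0\mapsto1\mapsto\dots\mapsto j\mapsto\infty_b\mapsto j+1-d\mapsto\dots\mapsto-1\mapsto0,$$
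where $\infty_b\mapsto 0$ if $j=d-1$. The reflection $z_j$ is white, and
$$v=v_jz_j .$$
Indeed, $v_jz_j$ sends $j$ to $\zeta(j+1-d)=j+1$, sends $\infty_{b+1}$ to $\infty_b$, and agrees with $v$ on the other columns. This factorization is reduced, since $R_j$ has $k-1$ letters.

The product $\{R_j\}*\{z_j\}$ consists of $k$ chains $X^j_1,\dots,X^j_k$, where $X_i^j$ has its white letter in position $i$. Put
$$\mathcal X(v)=\mathcal S(v)\ \sqcup\ \bigsqcup_{j=1}^{d-1}\{X^j_1,\dots,X^j_k\}\ \subseteq\ \mathcal M(v).$$
This set has a local action of $S_k$, which we call the *old* action. It fixes $\mathcal S(v)$ pointwise, and $\pi X_i^j=X^j_{\pi(i)}$.

**Lemma 4.3.** *There is a new local action on $\mathcal X(v)$ such that*
$$\Phi_{\rm new}(\mathcal X(v))=\Phi_{\rm old}(\mathcal X(v))+K(v).$$

**Proof.** Fix $j$ with $1\le j\le d-1$, and write $b=b_j$, $z=z_j$ and $h=d-1-j$. Conjugation by $z$ turns $[j]$ into $[\infty_{b+1}]$ and $[\infty_b]$ into $[j-d]$. It fixes the letters of $B_{j-1}$. So the following five words all begin with $A_j$ and end with $B_{j-1}$, and their letters in between are as shown.

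| word | position $h+1$ | position $h+2$ | position $h+3$ |
|---|---|---|---|
| $S^b_{j-1}$ | $[j-d]$ | $[\infty_b]$ | $[\infty_{b+1}]$ |
| $X^j_{h+1}$ | $z$ | $[j-d]$ | $[\infty_{b+1}]$ |
| $X^j_{h+2}$ | $[\infty_b]$ | $z$ | $[\infty_{b+1}]$ |
| $X^j_{h+3}$ | $[\infty_b]$ | $[j]$ | $z$ |
| $S^b_{j}$ | $[\infty_b]$ | $[\infty_{b+1}]$ | $[j]$ |

The first three chains agree outside rank $h+1$, and the last three agree outside rank $h+2$.

Now let $0\le j\le d-1$, again with $h=d-1-j$, and form the list
$$(Y_1,\dots,Y_k)=\bigl(X^{j+1}_1,\dots,X^{j+1}_h,\ \ S_j^{\,b_{j+1}},\ S_j^{\,b_j},\ \ X^j_{h+3},\dots,X^j_k\bigr). \tag{7}$$
The first group of terms is empty when $j=d-1$, and the last is empty when $j=0$. Since $b_j\ne b_{j+1}$, the chains in these $d$ lists are all distinct.

We claim that $Y_i$ and $Y_{i+1}$ agree outside rank $i$. For two consecutive $X$'s this holds by the definition of the product. For $i=h$ it follows from the table with $j+1$ in place of $j$. For $i=h+1$ it follows from (6). For $i=h+2$ it follows from the table for $j$.

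Define the new action by $\pi Y_i=Y_{\pi(i)}$ on each list, and let it fix all other members of $\mathcal X(v)$. By the claim, it is local.

It remains to compare the coefficients of a multichain $\mathbf x$, of type $\alpha$, on the two sides.

If all parts of $\alpha$ are at most 1, then $\varphi(\mathcal X(v),\mathbf x)$ does not depend on the action, and $\mathbf x$ is not a term of $K(v)$.

Suppose that $\alpha$ has a part at least 3, or two parts equal to 2. Then $S_\alpha$ has no free orbit on a fixed point, or on the natural $S_k$-set $\{1,\dots,k\}$. So both values of $\varphi$ vanish. By Lemma 4.2, $\mathbf x$ is not a term of $K(v)$ either.

In the remaining case $S_\alpha=\langle\sigma_i\rangle$, and $\varphi$ counts the pairs of chains through $\mathbf x$ that are interchanged by $\sigma_i$. Passing from the old action to the new makes only the following changes to these pairs.

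1. For $1\le j\le d-1$, the pair $\{X^j_{h+1},X^j_{h+2}\}$ is replaced by $\{X^j_{h+1},S^{b_j}_{j-1}\}$, and the pair $\{X^j_{h+2},X^j_{h+3}\}$ is replaced by $\{S_j^{b_j},X^j_{h+3}\}$. By the table, each new pair lies over the same multichains as the pair it replaces.
2. For $0\le j\le d-1$, the pair $\{S_j^{b_j},S_j^{b_{j+1}}\}$ is added. By Lemma 4.2, these pairs account for each term of $K(v)$ exactly once.

This proves the identity. ∎

The new action borrows chains from other summands of (4). It must therefore be compatible with the actions already chosen on those summands, and no chain may be borrowed twice. The first rule for choosing $\lambda(w)$ provides the compatibility.

**Theorem 4.4.** *For every $w\le c$, the interval $[1,w]$ has an exact action. In particular, $NC(G(e,e,n))$ has one.*

**Proof.** We define an action on each $\mathcal M(w)$ by induction on $\ell(w)$, the case $w=1$ being trivial. Begin by following $\lambda(w)$, using the exact actions already defined on the sets $\mathcal M(u)$. Call the result the *preliminary* action. Lemmas 2.1, 3.1, 3.2 and 4.1 give
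$$\Phi_{\rm prelim}(\mathcal M(w))=Z(w)-\sum_{(v,u)}K(v)\,Z(u). \tag{8}$$

If $w$ is ordinary, then every $K(v)$ vanishes. The preliminary action is exact, and we keep it.

Suppose that $w$ is not ordinary, so that $\lambda$ is outer. By Lemma 4.2, the nonzero terms of the sum in (8) come from the pairs $(v,u)$ in which $v=c_J$ and $J$ contains the column of $\lambda$. Fix such a pair. Since $v$ and $w$ agree on the central column, $u$ fixes that column pointwise.

For $1\le j\le d-1$ we have a reduced factorization $w=v_j\,z_j\,u$, and $z_ju\in H$. Thus
$$\mathcal S(v_j)*\mathcal M(z_ju)$$
is a summand of (4). The element $z_ju\le c$ sends a central point to an outer point, so it is ordinary by (N). By induction and our first rule, the action on $\mathcal M(z_ju)$ was obtained by following a central point. That point is moved by $z_j$ and fixed by $u$. Hence $\{z_j\}*\mathcal M(u)$ is one of the summands used in constructing that action.

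It follows that
$$\{R_j\}*\bigl(\{z_j\}*\mathcal M(u)\bigr)=\bigl(\{R_j\}*\{z_j\}\bigr)*\mathcal M(u) \tag{9}$$
is an unambiguous product, and is stable under the preliminary action. By associativity, the action on it is the one that Lemma 2.1 builds from the old action on $\{X_1^j,\dots,X_k^j\}$ and the action on $\mathcal M(u)$.

The element $v_j$ determines $J$, as the set of outer columns that it moves. It also determines $j$, since $j$ indexes the column that it sends to the central column. So distinct pairs $(v,j)$ give sets (9) lying in distinct summands of (4). Because $v_j$ is ordinary, these summands also differ from all the summands $\mathcal S(c_J)*\mathcal M(u)$.

Therefore the products
$$\mathcal X(v)*\mathcal M(u),$$
for the pairs $(v,u)$ under consideration, are unambiguous, pairwise disjoint, and stable under the preliminary action. On each of them the preliminary action comes from the old action on $\mathcal X(v)$.

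On each of these products, replace the old action on $\mathcal X(v)$ by the new one. Keep the preliminary action on all other chains. The result is a local action on $\mathcal M(w)$. By Lemmas 2.1 and 4.3, each replacement increases $\Phi$ by $K(v)Z(u)$. So (8) gives $\Phi(\mathcal M(w))=Z(w)$. ∎

Theorems 3.3 and 4.4, together with Proposition 1.1(a), prove the theorem stated in the introduction.

## 5. Consequences

The infinite families of irreducible well-generated reflection groups are the symmetric groups, the groups $G(e,1,n)$, and the groups $G(e,e,n)$. The first two are covered by Theorem 3.3 and the third by Theorem 4.4.

**Corollary 5.1.** *Let $W$ belong to one of these families, and let $P$ be an interval of $NC(W)$.*

(a) *$F_P=\sum_\nu N_\nu\,e_\nu$, where $N_\nu$ is the number of orbits of type $\nu$ under a local action on $\mathcal M(P)$.*

(b) *The maximal chains of $P$ can be partitioned into classes, each forming a product of chains. There are $N_\nu$ classes of the form $C_{\nu_1+1}\times C_{\nu_2+1}\times\cdots$, where $C_i$ is a chain with $i$ elements.*

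(c) *$P$ has a symmetric boolean decomposition.*

*Parts (a) and (c) also hold for every interval in the absolute order of $G(e,1,n)$.*

**Proof.** Parts (a) and (c) follow from Proposition 1.1. For (b), apply Hersh's theorem [He] that each orbit of a local action on a lattice, viewed as a subposet, is a product of chains. An orbit of type $\nu$ has $\nu_i$ steps in its $i$th factor. ∎

For noncrossing partition lattices, part (c) recovers the decompositions whose existence was proved by Simion and Ullman [SiU] in type $A$ and by Mühle [Mu] for $G(e,e,n)$. The proof of Proposition 1.1(c) shows that they arise from the orbits in which no letter occurs more than twice.

**Example 5.2.** The old action on $\mathcal X(c_J)$ has $d-1$ orbits of size $k$, and $ed$ fixed points. The new action has $d$ orbits of size $k$, and $ed-k+(k-1)-1-(d-1)=ed-k$ fixed points. Thus, in computing the characteristic, we may leave the other summands of (4) as they are and count $\mathcal S(c_J)$ as
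$$h_{k-1}h_1+(ed-k)\,h_k .$$

For $W=D_4=G(2,2,4)$ and $\lambda=0$, the nonempty summands of (4) contribute as follows.

| $v$ | contribution to $\mathrm{ch}(\psi)$ |
|---|---|
| the reflection $(0\;1)$ | $h_1(h_1^3+3h_2h_1+h_3)$ |
| two 3-cycles avoiding the central column | $2h_2h_1^2$ |
| two 3-cycles through the central column | $2h_2(h_1^2+h_2)$ |
| four ordinary 4-cycles | $4h_3h_1$ |
| $c_J$ with $d=2$ | $(h_2h_1+h_3)h_1$ |
| $c$ | $h_3h_1+2h_4$ |

Hence
$$F_{NC(D_4)}=e_1^4+8e_2e_1^2+2e_2^2+7e_3e_1+2e_4 .$$
The 162 maximal chains of $NC(D_4)$ fall into 20 orbits.

**Remark 5.3.** A noncrossing partition lattice of rank two is isomorphic to that of a dihedral group $G(e,e,2)$. The lattices of $G_{25}$, $G_{26}$ and $G_{32}$ are isomorphic to those of $A_3$, $B_3$ and $A_4$ (see [Be]). The irreducible well-generated groups not covered here are therefore
$$H_3,\ H_4,\ F_4,\ E_6,\ E_7,\ E_8,\ G_{24},\ G_{27},\ G_{29},\ G_{33},\ G_{34}.$$
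Lemmas 2.1, 3.1 and 3.2 apply to them as well. However, our proof uses the fact that a black word in $G(e,e,n)$ has at most one place where an interchange is missing, and we have no substitute for Lemma 4.3 without it. We do not know whether all eleven of these lattices have exact actions.

## References

[AtRe] C. A. Athanasiadis and V. Reiner, *Noncrossing partitions for the group $D_n$*, SIAM J. Discrete Math. **18** (2004), 397–417.

[Be] D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. **181** (2015), 809–904.

[BeCo] D. Bessis and R. Corran, *Non-crossing partitions of type $(e,e,r)$*, Adv. Math. **202** (2006), 1–49.

[Bi] P. Biane, *Parking functions of types A and B*, Electron. J. Combin. **9** (2002), N7.

[E] R. Ehrenborg, *On posets and Hopf algebras*, Adv. Math. **119** (1996), 1–25.

[He] P. Hersh, *Deformation of chains via a local symmetric group action*, Electron. J. Combin. **6** (1999), R27.

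[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, second edition, Oxford University Press, Oxford, 1995.

[Mu] H. Mühle, *Symmetric decompositions and the strong Sperner property for noncrossing partition lattices*, J. Algebraic Combin. **45** (2017), 745–775.

[Re] V. Reiner, *Non-crossing partitions for classical reflection groups*, Discrete Math. **177** (1997), 195–222.

[SiSt] R. Simion and R. P. Stanley, *Flag-symmetry of the poset of shuffles and a local action of the symmetric group*, Discrete Math. **204** (1999), 369–396.

[SiU] R. Simion and D. Ullman, *On the structure of the lattice of noncrossing partitions*, Discrete Math. **98** (1991), 193–206.

[St1] R. P. Stanley, *Flag-symmetric and locally rank-symmetric partially ordered sets*, Electron. J. Combin. **3**(2) (1996), R6.

[St2] R. P. Stanley, *Parking functions and noncrossing partitions*, Electron. J. Combin. **4**(2) (1997), R20.
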